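\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}
\def\g{{\mathfrak g}}\def\h{{\mathfrak h}}\def\n{{\mathfrak n}}
\def\G{{\mathfrak G}}\def\N{{\mathfrak N}}\def\fa{{\mathfrak a}}\def\p{{\mathfrak p}}
\def\a{\alpha}\def\ve{\varepsilon}\def\l{\lambda}\def\k{\kappa}
\def\L{{\bf L}}\def\Y{{\mathcal Y}}
\def\wt{\operatorname{wt}}\def\het{\operatorname{ht}}
\def\df{\operatorname{def}}\def\Res{\operatorname{Res}}
\begin{document}
\title[Structure of integrable modules]
{The structure of integrable modules for affine and multipoint affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arbitrary integrable modules are described for non-twisted affine Lie algebras and their multipoint analogs. Neither irreducibility nor any finiteness condition is assumed. Every such module has a well-ordered filtration whose factors embed into tensor products of highest weight modules, one for each puncture, and a family of evaluation modules. This gives a classification of the indecomposable injective integrable modules. Without integrability, irreducible dense modules are shown to admit no classification by the orbits of a Polish group.
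\end{abstract}
\maketitle

\section{Introduction}

Let $\g=\n_-\oplus\h\oplus\n$ be a finite-dimensional simple Lie algebra over $\C$ with root system $\Delta$, simple roots $\a_1,\ldots,\a_r$ and root vectors $e_\a$. The invariant form is normalized by $(\theta,\theta)=2$ for the highest root $\theta$, and $\h$ is identified with $\h^*$. Let $X$ be the complement of $s\geq2$ points $p_1,\ldots,p_s$ in the projective line and let $R=\C[X]$. The {\it $s$-point affine Lie algebra} (cf. \cite{B}) is
$$\G=(\g\otimes R)\oplus\Omega^1_R/dR,\qquad
[a\otimes f,b\otimes g]=[a,b]\otimes fg+(a,b)\,\overline{g\,df},$$
where the second summand is central. For $s=2$ we have $R=\C[t,t^{-1}]$, and adjoining the degree derivation $d$ gives the non-twisted affine Kac-Moody algebra. A $\G$-module is {\it integrable} if all $e_\a\otimes f$, $\a\in\Delta$, $f\in R$, act locally nilpotently.

There are two basic sources of integrable modules. First, Laurent expansion at $p_j$ makes every irreducible integrable highest weight module $L(\Lambda)$ of the affine algebra into a $\G$-module. For $s=2$ the two punctures give the highest and the lowest weight modules.

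Second, let $\l$ be a dominant integral weight of $\g$, and let $X^{(\l)}$ be the variety of tuples $(D_1,\ldots,D_r)$ of effective divisors on $X$ with $\deg D_i=(\l,\a_i^\vee)$. For an irreducible closed subvariety $Z\subset X^{(\l)}$, let $\n\otimes R$ act on $\C[Z]$ by zero and let $\a_i^\vee\otimes f$ act by the function $\sum_{z\in D_i}f(z)$. Denote by $M(Z)$ the quotient of the induced $\g\otimes R$-module by the largest submodule meeting $\C[Z]$ trivially. If $Z$ is a point then $M(Z)$ is a tensor product of evaluation modules. In general it embeds into such a product over the algebraic closure of $\C(Z)$, so it is integrable. We call the modules
$$E(\Lambda_1,\ldots,\Lambda_s;Z)=L(\Lambda_1)\otimes\cdots\otimes L(\Lambda_s)\otimes M(Z)$$
{\it elementary}. Here $L(\Lambda_j)$ is placed at $p_j$, and trivial factors are allowed.

For affine algebras the irreducible integrable modules with finite-dimensional weight spaces were classified by Chari and Pressley \cite{C}, \cite{CP1}. In \cite{RF}, Conjecture~4, Eswara Rao and Futorny asked whether at nonzero level the finiteness assumption can be dropped. The list does become longer, since the tensor product of a highest weight module and a loop module can be irreducible \cite{CP2}, \cite{A}, \cite{GZ}. Li \cite{L} characterized the products of a highest weight module and an evaluation module under a truncation condition on the currents. Decreasing filtrations of particular tensor products, mostly for quantum groups, were constructed in \cite{Ka}, \cite{BN}, \cite{CG}, \cite{LZ}. These results leave open what an arbitrary integrable module looks like. Our main result answers this question.

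\medskip
\noindent{\bf Theorem A}. {\it Every nonzero integrable $\G$-module has a nonzero submodule which embeds into an elementary module. Hence every integrable module has a well-ordered increasing filtration whose factors embed into elementary modules.

If $s=2$ and the module is a weight module for $\G\oplus\C d$, then the filtration can be chosen $d$-stable, with varieties $Z$ stable under $\C^*$ and with homogeneous embeddings.}
\medskip

The next theorem shows that no elementary module can be removed from the list.

\medskip
\noindent{\bf Theorem B}. {\it
\begin{itemize}
\item[(1)] Any two nonzero submodules of an elementary module have a nonzero intersection.
\item[(2)] If two elementary modules have isomorphic nonzero submodules, then they have the same data $(\Lambda_1,\ldots,\Lambda_s;\l,Z)$.
\item[(3)] Taking injective hulls is a bijection from the set of these data to the set of isomorphism classes of indecomposable injective objects in the category of integrable $\G$-modules. Every injective object is the hull of a direct sum of indecomposable ones.
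\end{itemize}}
\medskip

Thus each building block of an integrable module over an affine algebra has two nonnegative integer levels, one at $0$ and one at $\infty$. The central element sees only their difference.

The last section of \cite{RF} mentions two more open problems: to classify the irreducible {\it dense} modules, whose weights fill a coset of the root lattice, and the irreducible graded modules over the Heisenberg subalgebra. Here the answer is negative. We record a module with a cyclic vector by the annihilator of that vector. This is a point in a countable product of Grassmannians, which gives the space of modules a Borel structure. Let $E_1$ be the relation of eventual equality of real sequences.

\medskip
\noindent{\bf Theorem C}. {\it For a non-twisted affine algebra and any nonzero level, $E_1$ is Borel reducible to isomorphism of irreducible dense modules, and to isomorphism of irreducible graded modules over the Heisenberg subalgebra. Hence neither class has complete Borel invariants given by the orbits of a Polish group.}
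\medskip

An integrable module need not have any kind of highest vector. To prove Theorem A we find in it a tensor product of principal subspaces, in the sense of Feigin and Stoyanovsky \cite{FS}, and use this as a substitute. It is found in Section~4 by maximizing convex functions on the set of weights. Theorems A and B are deduced in Section~6. The short proof of Theorem C, in Section~7, is independent of the rest.

\section{Preliminaries}

The symbols $\Delta_+,Q,Q_+,Q^\vee,P,W,\rho,\rho^\vee$ have their usual meaning for $\g$, and ``weight'' means $\h$-weight. Put $r_\a=2/(\a,\a)\in\{1,2,3\}$ and $\het\nu=(\nu,\rho^\vee)$. Let $\mu(\nu)$ be the least coefficient of $\nu$ in the basis of simple roots. On the dominant cone $\mu(\nu)$ is at least a positive multiple of $|\nu|$.

Let $x=t^{-1}$, $e_\a(m)=e_\a\otimes x^m$ and $e_\a(z)=\sum_{m\in\Z}e_\a(m)z^m$. An element is {\it homogeneous} if it has a weight and a degree in $x$.

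An irreducible integrable highest weight module $L$ of level $\k>0$ is a sum of spaces $L_{\nu,\ve}$ of weight $\nu$ and degree $\ve$. By \cite{K}, Proposition 11.4, we can shift the degree so that the {\it defect}
$$\df=\ve-|\nu|^2/2\k$$
is nonnegative and vanishes exactly on the extremal vectors. The defect is invariant under the affine Weyl group. The weights of the extremal vectors form an orbit of $W\ltimes\k Q^\vee$. Each $\eta\in P$ is the weight of an extremal vector $v_\eta$, unique up to a scalar, in exactly one $L$ of level $\k$. Its {\it principal subspace} is $B_\eta=U(\n[x^{\pm1}])v_\eta$.

For $\a\in\Delta_+$ put $n_\a=\lfloor(\eta,\a)/\k\rfloor$ and $J_\a=r_\a\k(n_\a+1)-(\eta,\a^\vee)$. The vector $v=v_\eta$ satisfies
\begin{equation}\label{rel}
\begin{gathered}
e_\a(m)v=0\quad(m\leq n_\a),\qquad e_\a(n_\a+1)^jv=0\quad(j>J_\a),\\
e_\a(z)^jv=0\quad(j>r_\a\k).
\end{gathered}
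\end{equation}
The lowest coefficient of $e_\a(z)^{r_\a\k}v_\eta$ is a nonzero multiple of $v_{\eta+\k\a^\vee}$. So $B_{\eta+\k\a^\vee}\subset B_\eta$.

An alcove $a\subset\h_\R$ determines an Iwahori subgroup $I_a$, whose real root vectors are the $e_\a(m)$, $\a\in\Delta$, with $m<(a,\a)$. If $\eta/\k\in\bar a$ then $I_a$ fixes the line $\C v_\eta$. We use two known theorems.
\begin{itemize}
\item[(F1)] For a fixed $\a$, the relations (\ref{rel}) generate the annihilator of $v_\eta$ in $U(e_\a\otimes\C[x^{\pm1}])$. This is the presentation of the principal subspaces for affine $\mathfrak{sl}(2)$ \cite{FS}, \cite{CLM}.
\item[(F2)] Schubert varieties in the affine flag variety are normal. On such a variety, every section of the pullback of $\mathcal O(1)$ from $\mathbb P(L)$ is given by a linear form on $L$ (Kumar, Mathieu; see \cite{Ku}, Chapter 8).
\end{itemize}

The translation by $\pm2\rho^\vee$ has infinite order, so its reduced expressions contain every simple reflection. The lengths of its powers add. Hence, for $\eta/\k\in\bar a$:
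\begin{itemize}
\item[(F3)] The Demazure module generated from $v_{\eta\pm2n\k\rho^\vee}$ by $I_a$ contains every vector obtained from $v_\eta$ by at most $n$ simple lowering operators of $I_a$. It is already generated by the root vectors of $I_a$ which do not belong to $I_{a\pm2n\rho^\vee}$. These have weights in $\mp\Delta_+$.
\end{itemize}

\begin{lemma}\label{decay}
For each extremal $v_\eta\in L$ there is a constant $C$ such that $L_{\nu,\ve}\subset B_\eta$ whenever $\mu(\nu)\geq C(1+\df)$.
\end{lemma}

\begin{proof}
Write $\nu=\nu_0+\k\xi$ with $\xi\in Q^\vee$ and $\nu_0$ in a fixed bounded set. By (F3), the vectors of weight $\nu_0$ and the given defect lie in $B_{\eta-2n\k\rho^\vee}$ for some $n\leq C_1(1+\df)$. Translations normalize $\n[x^{\pm1}]$, so $L_{\nu,\ve}\subset B_{\eta+\k(\xi-2n\rho^\vee)}$. This lies in $B_\eta$ once $\xi-2n\rho^\vee$ is a sum of positive coroots.
\end{proof}

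In particular, finitely many principal subspaces of $L$ always have a common extremal vector.

\begin{lemma}\label{move}
Fix $l\geq0$ and let $U_l=U(\n\otimes x^l\C[x])$. The following hold for all extremal $v_{\eta'}\in L$ with $\mu(\eta')$ large enough in terms of the given data.
\begin{itemize}
\item[(i)] Given a linear form $\phi$ on $L_{\nu,\ve}$, there is a homogeneous $\Gamma\in U_l$ with $\Gamma y=\phi(y)v_{\eta'}$ for $y\in L_{\nu,\ve}$.
\item[(ii)] Let $v_\eta\in L$, and let $y_1,\ldots,y_k$ be homogeneous vectors of weight $\eta$ and positive defect in irreducible integrable highest weight modules of level $\k$. There is a homogeneous $\Gamma\in U_l$ with $\Gamma v_\eta=v_{\eta'}$ and all $\Gamma y_i=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Apply (F3) with the plus sign to an alcove $a$ with $(a,\a)>l$ for all $\a\in\Delta_+$. We get $L_{\nu,\ve}\subset U(\n_-\otimes x^{-l}\C[x^{-1}])v_{\eta_0}$ for some $\eta_0$ with $B_{\eta_0}=U_lv_{\eta_0}$. Taking adjoints for the contravariant form gives the claim for $\eta_0$. Now use Lemma~\ref{decay}.

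(ii) By iteration we may assume that $k=1$ and $y_1\neq0$. By (i) there is $\Gamma_1$ such that $\Gamma_1y_1$ is extremal and generates its principal subspace under $U_l$. Then $\Gamma_1v_\eta=0$, since its defect would be negative. Choose $\Gamma_2$ with $\Gamma_2v_\eta=v_{\eta'}$. The vector $\Gamma_2y_1$ has weight $\eta'$ and the same defect as $y_1$. By Lemma~\ref{decay} it equals $\Gamma_3\Gamma_1y_1$ for some homogeneous $\Gamma_3\in U_l$. Take $\Gamma=\Gamma_2-\Gamma_3\Gamma_1$.
\end{proof}

Let $e,h,f$ be an $\mathfrak{sl}(2)$-triple and $w$ a formal variable. The Gauss decomposition gives a form of Garland's identity \cite{G}:
\begin{equation}\label{gauss}
\begin{split}
&\exp(e\otimes x)\exp(wf)\\
&\qquad=\exp\Big(f\otimes\frac{w}{1+wx}\Big)\exp\big(h\otimes\log(1+wx)\big)\exp\Big(e\otimes\frac{x}{1+wx}\Big).
\end{split}
\end{equation}

\begin{lemma}\label{garland}
Let $y\neq0$ lie in an integrable $\mathfrak{sl}(2)[x]$-module, with $hy=qy$ and $e(m)y=0$ for $0\leq m\leq n$. Put $F(z)=\sum_{i\geq0}e(n+1+i)z^i$. There is a largest $l$ with $F(z)^ly\neq0$. If this series has order $o$ in $z$, then $ln+o\leq q$.
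\end{lemma}

\begin{proof}
Apply (\ref{gauss}) to $y$. The left side is a polynomial in $w$ of degree at most $q$. The last factor on the right sends $y$ to $\sum_k(-w)^{nk}F(-w)^ky/k!$. The other two factors and their inverses do not raise weights, so this sum is finite. The component of highest weight on the right side has order $ln+o$ in $w$.
\end{proof}

\begin{lemma}\label{glue}
Let a Lie algebra $\fa$ be a sum of subalgebras $\fa_1$ and $\fa_2$. Let $P_1,P_2,V$ be $\fa$-modules with $P_i=U(\fa_i)b_i$ and $\fa_2b_1=\fa_1b_2=0$. Suppose that $b_2\mapsto y\in V$ extends to an $\fa_2$-homomorphism.
\begin{itemize}
\item[(i)] If $b_1\mapsto y$ extends to an $\fa_1$-homomorphism, then $b_1\otimes b_2\mapsto y$ extends to an $\fa$-homomorphism of $P_1\otimes P_2=U(\fa)(b_1\otimes b_2)$.
\item[(ii)] Let $I=U(\fa)/U(\fa)\fa_2$ and $u\in U(\fa_1)$. Suppose that $U(\fa_2)\fa_2u\subset I$ is spanned by classes of elements of $U(\fa_1)$ which kill $y$. Then $b_2\mapsto uy$ extends to an $\fa_2$-homomorphism.
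\end{itemize}
\end{lemma}

\begin{proof}
The module $I\otimes P_2$ is induced from the $\fa_2$-module $P_2$. So there is a homomorphism $\pi:I\otimes P_2\to V$ with $\pi(u\otimes b_2)=uy$ for all $u\in U(\fa_1)$. If $S\subset I$ is $\fa_2$-stable and $\pi(S\otimes b_2)=0$, then $\pi(S\otimes P_2)=0$. For (i) take $S=\ker(I\to P_1)$. For (ii) take $S=U(\fa_2)\fa_2u$ and consider $b\mapsto\pi(u\otimes b)$.
\end{proof}

\section{Principal subspaces with real parameters}

For real $\k>0$ and $\eta\in\h_\R$, let $P(\k,\eta)$ be the $\n[x^{\pm1}]$-module generated by a vector $1$ subject to (\ref{rel}) for all $\a\in\Delta_+$. It is graded by weight and degree. Every vector is killed by $e_\a(m)$ for $m\ll0$, so $\n((t))$ acts on it. We call $(\k,\eta)$ {\it integral} if $\k\in\Z$ and $\eta\in P$.

Presentations of principal subspaces in higher rank were studied in \cite{S}, and \cite{BK} treats the vacuum modules in all non-twisted types. We need a version for every highest weight.

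\begin{prop}\label{pres}
If $(\k,\eta)$ is integral then $P(\k,\eta)\simeq B_\eta$.
\end{prop}

\begin{proof}
Choose an alcove $a$ with $\eta/\k\in\bar a$. Take $\xi\in Q^\vee$ with $(\xi,\a)>(a,\a)$ for all $\a\in\Delta_+$, and let $a_\xi$ be the translate of the fundamental alcove by $\xi$. Let $H$ be the subgroup of $I_{a_\xi}$ with root vectors $e_\a(m)$, $\a\in\Delta_+$, $m\leq(\xi,\a)$. Let $H_\a\subset H$ correspond to one root $\a$. The Schubert cell $I_{a_\xi}[a]$ equals $H[a]$. Denote its closure by $Y$, and the closure of $H_\a[a]$ by $Y_\a$.

By (F1) the root vectors act locally nilpotently on $P(\k,\eta)$, so $H$ acts on it. For a linear form $\zeta$ on $P(\k,\eta)$, the rule $gv_\eta\mapsto\zeta(g\cdot1)$, $g\in H$, is a section $\sigma$ of $\mathcal O(1)$ over the cell. Suppose that $\sigma$ always extends to $Y$. By (F2), every element of the enveloping algebra of $H$ which kills $v_\eta$ then kills $1$. Since $\xi$ is arbitrary, this proves the proposition.

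By (F1), $\sigma$ extends regularly to each subvariety $gY_\a$, $g\in H$. As $Y$ is normal, it suffices to show that these subvarieties cover the open cell of each boundary divisor. Such a cell is $I_{a_\xi}[a']$, where $a'$ is the reflection of $a$ in a wall $(\cdot,\a)=m$ separating $a$ from $a_\xi$.

If $(a',\a_i)<(\xi,\a_i)$ for all $i$, then the cell is $H[a']$, and $[a']\in Y_\a$.

Otherwise, for some $i$ the reflection $s_i$ in the wall $(\cdot,\a_i)=(\xi,\a_i)$ of $a_\xi$ shortens $a$ and lengthens $a'$. The lifting property of the Bruhat order gives $a'=s_ia$. The root vectors parametrizing the cell of $a'$ then have weights in $(\Delta_+\setminus\{\a_i\})\cup\{-\a_i\}$. So the cell lies in $HO$, where $O$ is the orbit of $[a]$ under the rank one parahoric subgroup with root vectors $e_{\pm\a_i}(m)$, $m\leq\pm(\xi,\a_i)$. The orbit $O$ is irreducible and $H_{\a_i}[a]$ is open in it. Hence $O\subset Y_{\a_i}$.
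\end{proof}

Since $(w-z)[e_\gamma(w),e_\a(z)]=0$ for $\a,\gamma\in\Delta_+$, we have
\begin{equation}\label{local}
(w-z)^j[e_\gamma(w),e_\a(z)^j]=0
\end{equation}
on any module in which each vector is killed by all $e_\a(m)$ with $m\ll0$. Multiplication by $w-z$ is injective on series in $P(\k,\eta)((z))((w))$. So the vectors killed by $e_\a(z)^j$ form a submodule, and
\begin{equation}\label{field}
e_\a(z)^j=0\quad\text{on }P(\k,\eta)\text{ for }j>r_\a\k.
\end{equation}

Let $\eta$ be dominant. A vector $y\neq0$ of an $\n[x^{\pm1}]$-module $V$ {\it has type} $(\k,\eta)$ if $1\mapsto y$ extends to an $\n[x]$-homomorphism $P(\k,\eta)\to V$. A vector may have many types. For $y$ with $\n y=0$ we use the following notation:
\begin{itemize}
\item $l_\a(y)$ is the largest $l$ with $(\sum_{m\geq0}e_\a(m)z^m)^ly\neq0$;
\item $m_\a(y)$ is the least $m\geq0$ with $e_\a(m)y\neq0$;
\item $j_\a(y)\leq l_\a(y)$ is the largest $j$ with $e_\a(m_\a(y))^jy\neq0$;
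\item $b_\a(y)=r_\a\k\, m_\a(y)-j_\a(y)$, or $+\infty$ if $m_\a(y)$ does not exist.
\end{itemize}
Fix an integer $c\geq3\k+3$. Call $\eta$ {\it deep} if $(\eta,\a_i)\geq c\k$ for all $i$.

\begin{lemma}\label{type}
Let $\n y=0$ and let $\eta$ be dominant. Assume that either $\eta$ is deep, or $e_\a(m)y=0$ for all $\a\in\Delta_+$ and $-c\het\a\leq m\leq0$. Then $y$ has type $(\k,\eta)$ if and only if
$$l_\a(y)\leq r_\a\k\quad\text{and}\quad(\eta,\a^\vee)\leq b_\a(y)\qquad(\a\in\Delta_+).$$
\end{lemma}

\begin{proof}
The inequalities say that $y$ satisfies (\ref{rel}) with the modes $m<0$ omitted. So they are necessary.

Let $P^0$ be the module defined by the first family of relations in (\ref{rel}). Let $T\subset P^0$ be spanned by the other relations, each with its least exponent $j$. Let $\n'$ be the subalgebra spanned by the $e_\gamma(m)$ with $m\geq(\eta,\gamma)/\k-c\het\gamma$. We claim that $e_\gamma(m)T\subset\n'T$ for $e_\gamma(m)\notin\n'$.

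Such an element kills $e_\a(n_\a+1)^j1$, because its iterated commutators with $e_\a(n_\a+1)$, of length at most $3$, kill $1$. For the last family we have $j\leq c$, and (\ref{local}) gives
$$\sum_{k=0}^j\binom jk(-z)^{j-k}e_\gamma(m-k)\,e_\a(z)^j1=0\qquad(m\leq n_\gamma).$$
This expresses all lower modes through the modes $n_\gamma-j+1,\ldots,n_\gamma$, which lie in $\n'$. The claim follows, and hence $P(\k,\eta)=P^0/U(\n')T$.

Our assumptions now give an $\n'$-homomorphism $P(\k,\eta)\to V$ with $1\mapsto y$. The modes in $\n[x]$ with $m\leq n_\gamma$ kill both $1$ and $y$, and the others span a subalgebra of $\n'$. By the PBW theorem the map is $\n[x]$-linear.
\end{proof}

\section{Existence of stable vectors in integrable modules}

For each $j$ choose $x_j\in R$ whose divisor is $p_{j^*}-p_j$, for some $j^*\neq j$. Then $R=\sum_j\C[x_j]$. The notions above, taken with $x=x_j$, are said to refer to $p_j$. We also allow level $0$: the module $L$ and its principal subspace are then $\C$, and type $(0,0)$ at $p_j$ means that $\n[x_j]y=0$. This type counts as deep. Put $\N=\n\otimes R$.

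Let a weight vector $y\in V$ have an integral type $(\k_j,\eta_j)$ at each $p_j$. By Lemma~\ref{glue}(i) there is an $\N$-homomorphism
$$B_{\eta_1}\otimes\cdots\otimes B_{\eta_s}\to V,\qquad v_{\eta_1}\otimes\cdots\otimes v_{\eta_s}\mapsto y.$$
We call $y$, with these types, {\it stable} if this map kills no product of extremal vectors. For any types, $\wt y-\sum\eta_j$ is called the {\it excess} of $y$. This section is devoted to the main step in the proof of Theorem A.

\begin{prop}\label{stable}
Every nonzero integrable module has a nonzero submodule $V$ with the following properties, for some integers $\k_j\geq0$.
\begin{itemize}
\item[(i)] The center acts on $V$ by $\sum\k_j\Res_{p_j}$.
\item[(ii)] Every nonzero submodule of $V$ contains a stable vector of levels $\k_1,\ldots,\k_s$.
\item[(iii)] The excess $\l$ of any such vector satisfies $(\l,\a^\vee)\geq-3\sum\k_j$ for $\a\in\Delta_+$.
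\end{itemize}
\end{prop}

The center is spanned by the classes $du/u$ of units $u\in R$. Since $e_\theta\otimes u$ and $e_{-\theta}\otimes u^{-1}$ generate an $\mathfrak{sl}(2)$, the center acts semisimply on any integrable module. So we may assume that it acts on $V$ by a character $\sum c_j\Res_{p_j}$. The $c_j$ are defined up to a common summand, and we take them real.

\subsection{The levels}

Fix a puncture and write $x=x_j$. For a weight vector $y\neq0$, let $\Pi(y)$ be the set of pairs $(\wt uy,\deg u)$, where $u\in U(\g[x])$ is homogeneous and $uy\neq0$. Define $\Pi^+(y)$ in the same way with $\n[x]$. The set $\Pi(y)$ is $W$-invariant and finite in each degree. Put
$$\k_j(y)=\inf\{k>0\mid\ |\nu|^2/2-k\ve\text{ is bounded above on }\Pi(y)\}.$$

This number is finite. Indeed, the Chevalley generators of $\n\oplus x\g[x]$ act nilpotently on each vector of the finite-dimensional space $U(\g)y$. The quotient of $U(\n\oplus x\g[x])$ by the left ideal generated by their powers is an integrable highest weight module (\cite{K}, Corollary 10.4).

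For $g\in\G$ and homogeneous $u\in U(\g[x])$, the vector $ugy$ is a sum of vectors $g'u'y$ with $g'\in\G$ and $\deg u'\leq\deg u$. Hence $\k_j(y')\leq\k_j(y)$ for all weight vectors $y'\in U(\G)y$.

Let $1/2\leq\sigma\leq1$. A convex $W$-invariant function $G$ on $\h_\R$ is {\it $\sigma$-admissible} if for each dominant $\nu$ there is a dominant $\eta$ with
\begin{equation}\label{adm}
G(\nu+\gamma)\geq G(\nu)+(\eta,\gamma)+\sigma|\gamma|^2/2\quad\text{for all }\gamma.
\end{equation}

\begin{lemma}\label{max}
Let $G$ be $\sigma$-admissible and $k>0$. The function $G(\nu)-k\ve$ has the same supremum on $\Pi(y)$ as on the points of $\Pi^+(y)$ with dominant $\nu$.

Suppose that the supremum is finite and that such a point $(\nu,\ve)$ is within $\delta<1/6$ of it. Let $y'=uy\neq0$, $u\in U(\n[x])$, be a corresponding vector, and let $\eta$ be as in (\ref{adm}).
\begin{itemize}
\item[(i)] If $(\eta,\gamma)+\sigma|\gamma|^2/2-km>\delta$, then $(\nu+\gamma,\ve+m)\notin\Pi(y)$.
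\item[(ii)] At every other puncture, $y'$ has each type that $y$ has.
\end{itemize}
\end{lemma}

\begin{proof}
By the PBW theorem, any $(\nu,\ve)\in\Pi(y)$ gives a point $(\nu',\ve')\in\Pi^+(y)$ with $\nu'\in\nu+Q_+$ and $\ve'\leq\ve$. We alternate this step with passing to the dominant $W$-conjugate. By (\ref{adm}) the function does not decrease, and the process stops at a dominant point of $\Pi^+(y)$. This proves the first claim, and (i) is then immediate.

For $i\neq j$ the functions in $\C[x_i]$ are regular at $p_j$. So on the module $I$ of Lemma~\ref{glue}(ii), the algebra $\n[x_i]$ raises the weight and does not raise the degree. Since $\sigma|\gamma|^2/2\geq1/6$ for nonzero $\gamma\in Q$, statement (ii) follows from that lemma and (i).
\end{proof}

\begin{lemma}\label{power}
Let $y$ have a rational type $(\k,\eta)$ at $p_j$, with $\k>0$, and let $(N\k,N\eta)$ be integral. Then $y^{\otimes N}$ has type $(N\k,N\eta)$, and $N\Pi^+(y)$ lies in the convex hull of $\Pi^+(y^{\otimes N})$. With $\l=\wt y-\eta$ we have
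\begin{equation}\label{parab}
|\nu-\l|^2\leq2\k\ve+|\eta|^2\quad\text{on }\Pi^+(y),
\end{equation}
and hence $\k_j(y)\leq\k$.
\end{lemma}

\begin{proof}
The vector $1^{\otimes N}\in P(\k,\eta)^{\otimes N}$ satisfies (\ref{rel}) for $(N\k,N\eta)$, which gives the first claim.

Let $\n[x]$ act on $V[\hbar]$ with $x$ replaced by $\hbar x$. Take a generic element $g$ of the group of a finite-dimensional homogeneous subalgebra of $\n[x]$. The support of $gy$ in the grading by weight and degree is the part of $\Pi^+(y)$ reached by this subalgebra. The Newton polytope of $g(y^{\otimes N})=(gy)^{\otimes N}$ is $N$ times that of $gy$. This gives the second claim. Now (\ref{parab}) follows from Proposition~\ref{pres} by convexity, and the last claim follows from Lemma~\ref{max}.
\end{proof}

For $q>0$ the function $G_q(\nu)=|\nu|^2/2+q\max_{w\in W}(w\nu,\rho)$ is $1$-admissible, with $\eta=\nu+q\rho$.

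\begin{lemma}\label{level}
Let $k,q>0$ be rational, and let $G_q-k\ve$ be bounded above on $\Pi(y)$. Then one can take $\delta=0$ in Lemma~\ref{max}. The resulting vector $y'$ is killed by $e_\a(m)$ for $0\leq m\leq q(\rho,\a)/k$, and $l_\a(y')<r_\a k$ for all $\a\in\Delta_+$.
\end{lemma}

\begin{proof}
The function takes a discrete set of values, so its maximum is attained. Define $n_\a$ and $J_\a$ from $(k,\eta)$. By Lemma~\ref{max}(i), $y'$ is killed by $e_\a(m)$ for $0\leq m\leq n_\a$, and by $e_\a(n_\a+1)^j$ for $j>J_\a$. Thus $o\geq l_\a(y')-J_\a$ in Lemma~\ref{garland}. That lemma gives
$$(l_\a(y')-r_\a k)(n_\a+1)\leq(\nu-\eta,\a^\vee)<0.\qedhere$$
\end{proof}

Apply Lemma~\ref{level} with $k$ slightly larger than $\k_j(y)$ and with $q$ large. Put $k_0=\lfloor6\k_j(y)\rfloor/6$. Since $l_\a(y')/r_\a\in\frac16\Z$, we get $l_\a(y')\leq r_\a k_0$. By Lemma~\ref{type}, or directly if $k_0=0$, the vector $y'$ has the deep type $(k_0,ck_0\rho^\vee)$. So $\k_j(y')\leq k_0$.

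It follows that $\k_j(\cdot)$ attains its minimum on $V$, and that the minimum lies in $\frac16\Z$. Passing to a submodule once for each $j$, we assume from now on that
$$\k_j(y)=\k_j\in\tfrac16\Z\quad\text{for all weight vectors }0\neq y\in V.$$
Every nonzero submodule inherits this property. We fix $c\geq3\sum\k_j+3$.

We apply the construction at each puncture in turn. By Lemma~\ref{max}(ii) we obtain a vector with deep rational types of levels $\k_j$ at all punctures.

A vector $y$ with a deep type at $p_{j^*}$ is killed by $e_\a\otimes x_j^m$ for $-c\het\a\leq m\leq0$. So Lemma~\ref{type} applies to it at $p_j$ for every dominant $\eta$. For such a vector,
\begin{equation}\label{full}
l_\a(y)\geq r_\a\k_j\ \text{ at $p_j$ for some }\a\in\Delta_+.
\end{equation}
Otherwise $y$ would have a rational type $(k,0)$ with $k<\k_j$, contrary to Lemma~\ref{power}.

\subsection{One puncture}

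Fix $j$ with $\k=\k_j>0$, and fix deep types $(\k_i,\eta_i)$ for $i\neq j$. Let $\Y$ be the set of weight vectors having these types. Let $\Omega$ be the set of those differences $\wt y-\eta$ which are dominant, where $y\in\Y$ has type $(\k,\eta)$ at $p_j$. We assume that some $y\in\Y$ has a type of level $\k$ at $p_j$. It then has type $(\k,0)$, so $\Omega\neq\emptyset$.

By Lemma~\ref{type}, each $y\in\Y$ with all $l_\a(y)\leq r_\a\k$ contributes to $\Omega$ the polyhedron
\begin{equation}\label{poly}
0\leq(\l,\a_i^\vee)\leq(\wt y,\a_i^\vee),\qquad(\l,\a^\vee)\geq(\wt y,\a^\vee)-b_\a(y)\quad(\a\in\Delta_+).
\end{equation}
The finite constants here lie in $\frac16\Z$, so only finitely many different systems occur in a bounded region. Hence the height attains its minimum on $\Omega$ at a rational point.

We say that $y$, with a type $(\k,\eta)$, is {\it stable at $p_j$} if the type is integral and $B_\eta\to V$ kills no extremal vector.

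\begin{lemma}\label{descent}
Let $y\in\Y$ have a rational type $(\k,\eta)$ such that $\l=\wt y-\eta$ is a point of minimal height in $\Omega$. Then $y$ is stable at $p_j$.
\end{lemma}

\begin{proof}
Choose $N$ as in Lemma~\ref{power} and consider the map $B_{N\eta}\to V^{\otimes N}$.

Suppose first that it kills no extremal vector. Let $\eta'\in(W\ltimes\k Q^\vee)\eta$ have large $\mu(\eta')$. Then $v_{N\eta'}$ gives a point of $\Pi^+(y^{\otimes N})$, which is a sum of $N$ points of $\Pi^+(y)$. Their average lies on the boundary of the region (\ref{parab}), so they all coincide. In particular $\eta'\in\eta+Q$. Roots are primitive in $Q$, so varying $\eta'$ shows that $\k\in\Z$ and $\eta\in P$. The common point shows that $v_{\eta'}$ is not killed by $B_\eta\to V$. By Lemma~\ref{move}(i) no extremal vector is killed, and $y$ is stable at $p_j$.

Suppose now that an extremal vector is killed. By Lemma~\ref{move}(i) the kernel contains a principal subspace. By Lemma~\ref{decay} there are constants $C_1>0$ and $C_2$ such that
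\begin{equation}\label{loss}
|\nu|^2/2-N\k\ve\leq N(\nu,\l)-C_1|\nu|+C_2
\end{equation}
at the dominant points of $\Pi^+(y^{\otimes N})$. Let $G$ be admissible, and suppose that $N^2G(\nu/N)-N\k\ve$ is bounded above at these points. Then Lemmas~\ref{max} and~\ref{power}, with the convexity of $G$, show that $G-\k\ve$ is bounded above on $\Pi(y)$. We use this to reach a contradiction.

\medskip
\noindent{\it Case 1.} Let $\l=0$. By (\ref{loss}) we can take $G=G_q$ with a small rational $q$. Lemma~\ref{level} gives $y'\in\Y$ with all $l_\a(y')<r_\a\k$. This contradicts (\ref{full}).

\medskip
\noindent{\it Case 2.} Let $\l\neq0$. Fix $\tau<1$ close to $1$. For large $T$ put
$$\psi(\nu)=T\log\sum_{w\in W}\exp\big(\tau(\nu,w\l)/T\big),\qquad G(\nu)=|\nu|^2/2-\psi(\nu).$$
On the dominant cone $\psi(\nu)-\tau(\nu,\l)$ is bounded. The function $\psi$ is convex and $W$-invariant, with Hessian at most $|\l|^2/T$. The gradient of a convex invariant function at a dominant point is dominant. So $G$ is $\sigma$-admissible with $\sigma=1-|\l|^2/T$. By (\ref{loss}), $G-\k\ve$ is bounded above on $\Pi(y)$.

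Let $y'=uy\in\Y$, of weight $\nu$, be given by Lemma~\ref{max}. Put $\l'=\nabla\psi(\nu)$ and $\eta'=\nu-\l'$. Both are dominant. Also $\het\l'\leq\tau\het\l$, because $\l'$ is a convex combination of the $\tau w\l$. Define $n_\a$ and $J_\a$ from $(\k,\eta')$.

Apply to $u\cdot1\in P(\k,\eta)$ a nonempty product of operators $e_\a(m)$ with $m\leq n_\a$. By Lemma~\ref{max}(i) the result maps to zero in $V$. Together with (\ref{field}) this gives $l_\a(y')\leq r_\a\k$. By the same lemma, $e_\a(n_\a+1)^jy'\neq0$ implies $\sigma j\leq J_\a+3\delta$. Hence
$$(\eta',\a^\vee)\leq b_\a(y')+3\delta+3\k(1-\sigma).$$
So $\l'$ satisfies the system (\ref{poly}) of $y'$ up to an error which tends to $0$ as $\delta\to0$ and $T\to\infty$. The points $\l'$ stay in a bounded region, where there are only finitely many systems. Therefore a limit point satisfies one of them exactly. It lies in $\Omega$ and has height at most $\tau\het\l<\het\l$, a contradiction.
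\end{proof}

If $y$ is stable at $p_j$, we may replace it by the image of any $v_{\eta'}\in B_\eta$ with $\eta'$ deep. By Lemma~\ref{glue}(i) the new vector still lies in $\Y$. It is stable at $p_j$ and has the same excess.

\subsection{All punctures}

We now prove Proposition~\ref{stable}. Apply Lemma~\ref{descent} and the last remark to each $j$ with $\k_j>0$ in turn. This shows that all $\k_j$ are integers, and it produces a vector with deep integral types at all punctures.

Let $y$ have deep types $(\k_i,\eta_i)$ at all punctures and excess $\l$. Suppose that $l_\a(y)\geq r_\a\k_j$ at $p_j$. Put $n_i=\lfloor(\eta_i,\a)/\k_i\rfloor$, and let $n_i\geq0$ be arbitrary if $\k_i=0$. Let $n=\sum n_i$, and let $u$ be a unit with divisor $np_j-\sum n_ip_i$.

The elements $e_{\pm\a}\otimes u^{\pm1}x_j^m$, $m\geq0$, generate a copy of $\mathfrak{sl}(2)[x]$ with $h=\a^\vee+r_\a\,du/u$. The functions $ux_j^m$, $0\leq m\leq n$, span the functions with poles bounded by $\sum n_ip_i$. So the corresponding elements $e_\a\otimes ux_j^m$ kill $y$. Modulo these elements, the series $F(z)$ of Lemma~\ref{garland} is a nonzero scalar series times $\sum_{m\geq 0}(e_\a\otimes x_j^m)z^m$. That lemma gives
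$$r_\a\k_jn\leq(\wt y,\a^\vee)+r_\a\sum_in_i(c_j-c_i).$$
Put $d_i=\k_i-c_i$. Since $(\eta_i,\a^\vee)\leq r_\a\k_i(n_i+1)$, we obtain
\begin{equation}\label{balance}
r_\a\sum_in_i(d_j-d_i)\leq(\l,\a^\vee)+r_\a\sum_i\k_i.
\end{equation}

Fix $i$. Using a vector stable at $p_i$, or any $y$ if $\k_i=0$, we can let $n_i$ tend to infinity for all $\a$ while $\l$ and the other types stay fixed. Then (\ref{full}) and (\ref{balance}) give $d_j\leq d_i$ for every $j$. So all $d_i$ are equal, which proves (i).

If $y$ is stable at $p_j$, or if $\k_j=0$, then $l_\a(y)=r_\a\k_j$ for every $\a$. In this case (\ref{balance}) gives $(\l,\a^\vee)\geq-3\sum\k_i$. This proves (iii).

Statement (ii) is already proved if at most one $\k_j$ is positive. Otherwise, consider the vectors with deep integral types which are stable at some puncture of positive level. Their excesses lie in $P$ and are bounded below. Choose one whose excess $\l$ has minimal height.

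Suppose it is not stable. Changing the extremal vectors one at a time, we find a vector with deep integral types $\eta_i$ and excess $\l$ which is not stable at some $p_j$. By the choice of $c$, the weight $\l+\sum_{i\neq j}\eta_i$ is dominant, so it lies in the corresponding set $\Omega$. By Lemma~\ref{descent} its height is not minimal there. A rational point of minimal height then gives a vector stable at $p_j$ whose excess has smaller height, a contradiction. The argument applies to every nonzero submodule of $V$. This completes the proof of Proposition~\ref{stable}.

\section{Submodules of tensor products}

Let $\L=L_1\otimes\cdots\otimes L_s$, where $L_j$ has level $\k_j$ and is placed at $p_j$. An {\it extremal vector} of $\L$ is a product $v$ of extremal vectors. Then $U(\N)v$ is the product of their principal subspaces if their weights are dominant, and we use only such $v$. Factors of level $0$ are omitted from the sums below.

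Let $M$ be a $\g\otimes R$-module on which $\h$ is semisimple. Let $z\in\L\otimes M$ have weight $\sum\eta_j+\l$, and let its components in $\L$ have total degree at most $D$. For $\xi\in Q^\vee$, let $\Gamma_j\in U(\n[x_j])$ be homogeneous of weight $\k_j\xi$ and degree $(\eta_j,\xi)+\k_j|\xi|^2/2$. These are the weight and degree of an operator sending $v_{\eta_j}$ to $v_{\eta_j+\k_j\xi}$.

Expand $\Gamma_1\cdots\Gamma_sz$ by the Leibniz rule into terms $y_1\otimes\cdots\otimes y_s\otimes m$, with $y_j$ homogeneous of weight $\nu_j$. For a given term let $l$ be the sum, over all $j$, of the degrees of those factors of $\Gamma_j$ which do not act on $L_j$. Such factors do not raise the total degree in $\L$. Completing the square, we find that every nonzero term satisfies
\begin{equation}\label{energy}
\sum_j\Big(\df y_j+\frac{|\nu_j-\k_j\xi|^2}{2\k_j}\Big)+l+(\l-\wt m,\xi)\leq D.
\end{equation}

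\begin{lemma}\label{extract}
Let $v=\bigotimes v_{\eta_j}\in\L$. For $i=1,2$ let $\L^i$ be a product with the same levels as $\L$, let $M_i$ have weights in $\l_i-Q_+$, and let $z_i\in\L^i\otimes M_i$ have weight $\wt v+\l$. Assume that there is a regular dominant $\xi_0$ with $(\l-\l_i,\xi_0)>0$ whenever $\l_i\neq\l$.

Then there are $\Gamma\in U(\N)$ and an extremal $v'\in\L$ with the following property. If $\L^i=\L$ and $\l_i=\l$, then $\Gamma z_i=v'\otimes a_i$, where $a_i$ is the coefficient of $v$ in $z_i$. Otherwise $\Gamma z_i=0$.
\end{lemma}

\begin{proof}
Write the $z_i$ as sums of terms $y_1\otimes\cdots\otimes y_s\otimes m$, with $y_j$ homogeneous of weight $\eta_j+\gamma_j$. After perturbing and scaling $\xi_0$, we may assume that it lies in $Q^\vee$ and is orthogonal to none of the nonzero $\gamma_j$. Let $\xi=n\xi_0$ with $n$ large. By Lemma~\ref{move}(ii) choose $\Gamma_j$, built from modes of degree greater than $D$, which sends $v_{\eta_j}$ to $v_{\eta_j+\k_j\xi}$ and kills all $y_j$ with $\gamma_j=0$ and positive defect. Put $\Gamma=\Gamma_1\cdots\Gamma_s$.

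By (\ref{energy}) only the terms with $l=0$ survive. These are $\Gamma_1y_1\otimes\cdots\otimes\Gamma_sy_s\otimes m$. We have $\sum(\gamma_j,\xi_0)=(\l-\wt m,\xi_0)\geq0$. So if some $\gamma_j$ is nonzero, then $(\gamma_j,\xi_0)>0$ for some $j$. For that $j$ we get $\Gamma_jy_j=0$, since its defect would be $\df y_j-(\gamma_j,\xi)<0$.

Thus in a surviving term each $y_j$ is extremal of weight $\eta_j$, and $\wt m=\l$. This forces $\L^i=\L$ and $\l_i=\l$.
\end{proof}

Let $M$ have weights in $\l-Q_+$ and let $a\in M_\l$. The coefficient of $v$ in $(h\otimes f)(v\otimes a)$ is $(h\otimes f)a$ plus a scalar multiple of $a$. So Lemma~\ref{extract} gives, for each $b\in U(\h\otimes R)$,
\begin{equation}\label{ideal}
v'\otimes ba\in U(\G)(v\otimes a)\quad\text{for some extremal }v'.
\end{equation}

Let $\tilde M$ be the $\g\otimes R$-module induced from the character $\l$ of $\h\oplus\N$. Its top space $\tilde A=\tilde M_\l$ is a commutative quotient of $U(\h\otimes R)$, which acts on $\tilde M$ by endomorphisms. For a prime ideal $\p\subset\tilde A$, let $M'$ be the largest submodule with $M'_\l=\p$. Put $M=\tilde M/M'$, and let $K$ be the fraction field of $\tilde A/\p$. Every nonzero submodule of $M$ meets $M_\l$. Hence $M$ embeds into its localization $M_K$.

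\begin{lemma}\label{top}
Suppose that $\g\otimes I$ kills $M_K$ for a nonzero ideal $I\subset R\otimes K$. Then every nonzero submodule $S\subset\L\otimes M$ contains a vector $v\otimes a$ with $v$ extremal and $0\neq a\in M_\l$.
\end{lemma}

\begin{proof}
It suffices to find such a vector in the span $KS\subset\L\otimes M_K$. Indeed, some weight vector of $S$ then has a nonzero coefficient at $v$ which lies in $M_\l$, and Lemma~\ref{extract} applies.

Take a weight vector $0\neq z\in KS$ and fix $j$ with $\k_j>0$. Choose $g\in I$ with leading term $x_j^l$ at $p_j$, and with zeros of high order at the other punctures. Then products of the elements $e_\a\otimes gx_j^{m-l}$, $m\geq l$, act on $z$ only through $L_j$. There they act as $e_\a(m)$ plus modes of lower degree.

Fix a generic regular dominant $\xi_0\in Q^\vee$. Among the components of $z$ in $L_j$, choose $(\nu,\ve)$ with $(\nu,\xi_0)$ minimal and then $\ve$ maximal. Take $\Gamma$ from Lemma~\ref{move}(i), for a form $\phi$ which does not kill this component and for $\eta'$ far in the direction $\xi_0$. Replace each $e_\a(m)$ in $\Gamma$ by $e_\a\otimes gx_j^{m-l}$. All other components, and all corrections of lower degree, lead to negative defect. So we obtain a nonzero vector whose $j$-th factor is $v_{\eta'}$.

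Doing this for every $j$, we find a weight vector $m\neq0$ such that $v\otimes m\in KS$ for extremal $v$ with weights arbitrarily far inside the dominant cone. If $\wt m\neq\l$, some $e_\a\otimes f\in\N$ does not kill $m$. It kills $v$ when the weights of $v$ are far enough. So we can raise the weight of $m$, and after finitely many steps it equals $\l$.
\end{proof}

\section{The structure of integrable modules}

\noindent{\bf Proof of Theorem A}. Let $V$ be as in Proposition~\ref{stable}. Choose a stable vector $y$ of levels $\k_j$ whose excess $\l$ has minimal height. Let $v\in\L$ be the corresponding extremal vector.

The module $\L\otimes\tilde M$ is induced from the module $\L\otimes\C_\l$ over the sum of $\h$, $\N$ and the center. Its submodule $U(\G)(v\otimes1)$ is induced from $U(\N)v\otimes\C_\l$. By Proposition~\ref{stable}(i) we get a homomorphism
$$\pi:U(\G)(v\otimes1)\to V,\qquad v\otimes1\mapsto y.$$
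Let $\p$ be the set of $a\in\tilde A$ with $v'\otimes a\in\ker\pi$ for some extremal $v'$. By (\ref{ideal}) it is an ideal, and it is proper because $y$ is stable. By Lemma~\ref{extract},
\begin{equation}\label{coef}
\text{if $z\in\ker\pi$ has weight $\wt v'+\l$, its coefficient at $v'$ lies in $\p$.}
\end{equation}

\medskip
\noindent{\it Step 1. The algebra $A=\tilde A/\p$ is finitely generated.} Let $e,h,f$ be the triple of a simple root. Choose $n$ such that $f^{n+1}$ kills $y$ and $v$. For $a\in R$ put $g_a=\exp(e\otimes a)\exp(wf)$. By (\ref{gauss}), the component in $\tilde A$ of the coefficient of $v$ in $g_a(v\otimes1)$ is
$$\Phi_a(w)=\phi_a(w)\exp\big(h\otimes\log(1+wa)\big).$$
Here $\phi_a(w)$, the coefficient of $v$ in $g_av$, is a polynomial of degree at most $n$ with constant term $1$. By (\ref{coef}), $\Phi_a$ is also a polynomial of degree at most $n$ modulo $\p$. Differentiating in $a$ in a direction $b\in R$, we get over $A$
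$$\phi_a\Phi_a\cdot\Big(h\otimes\frac{wb}{1+wa}\Big)=\phi_a\,\partial_b\Phi_a-\Phi_a\,\partial_b\phi_a .$$
The right side has degree at most $2n$. The coefficient of $w^{2n+1}$ gives a monic polynomial $F$ over $A$, independent of $b$, such that the $A$-linear map $h\otimes R\otimes A\to A$ vanishes on all $h\otimes bF(a)$. Take $a=\sum x_j$, so that $R$ is finite over $\C[a]$. Then $A$ is generated by the coefficients of these $r$ polynomials and the images of finitely many elements of $\h\otimes R$.

Choose $a_0\in\tilde A$ whose image in $A$ has a prime annihilator. Replace $y$ by $\pi(v'\otimes a_0)$, which is defined for a suitable $v'$ by (\ref{ideal}). This vector is stable with the same excess, and its ideal is $(\p:a_0)$. So we may assume that $\p$ is prime. Define $M$, $M'$ and $K$ as in Section~5.

Let $I\subset R\otimes K$ be generated by the product of the $r$ elements $F(a)$. The submodule of $M_K$ generated by $(\g\otimes I)\cdot1$ does not meet the top space, so it is zero. Thus $\g\otimes I$ kills $M_K$, and Lemma~\ref{top} applies.

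\medskip
\noindent{\it Step 2. The map to $\L\otimes M$.} If the image of $\ker\pi$ in $\L\otimes M$ were nonzero, it would contain some $v'\otimes a$ with $0\neq a\in A$. This contradicts (\ref{coef}). So there is a homomorphism
$$\iota:U(\G)y\to\L\otimes M,\qquad y\mapsto v\otimes1.$$

\noindent{\it Step 3. The map $\iota$ is injective.} Otherwise its kernel contains a stable vector $y^1$, with types $(\k_j,\eta^1_j)$ and excess $\l^1$. We have $\het\l^1\geq\het\l$. Write $y^1=\pi(z)$ with a weight vector $z\in\L\otimes M'$. Let $\xi=2n\rho^\vee$, and choose homogeneous $\Gamma_j\in U(\n[x_j])$ sending $v_{\eta^1_j}$ to $v_{\eta^1_j+\k_j\xi}$. Put $\Gamma=\Gamma_1\cdots\Gamma_s$. Stability gives $\Gamma y^1\neq0$.

Apply (\ref{energy}) to $\Gamma z$, with $\eta_j^1$ and $\l^1$ in place of $\eta_j$ and $\l$. Its last summand is at least $2n\het(\l-\wt m)$. So for large $n$ every term has $m\in M'_\l=\p$. Also $l\leq D$, so $m$ comes from a component of $z$ by one of finitely many monomials. Hence all $m$ lie in a finite-dimensional subspace $\p_0\subset\p$ which does not depend on $n$.

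Choose an extremal $v'$ with $v'\otimes\p_0\subset\ker\pi$. By (\ref{energy}), the factors $y_j$ have bounded defect, and their weights are at a bounded distance from $\k_j\xi$. By Lemma~\ref{decay}, for large $n$ we get $\Gamma z\in(U(\N)v')\otimes\p_0\subset\ker\pi$. This is a contradiction.

\medskip
\noindent{\it Step 4. Identification of $M$.} With $f$ as in Step 1, a power of $f$ kills $\iota(y)=v\otimes1$. Taking the coefficient of $v$, we see that it kills $1\in M$. So $M$ is locally finite over $\g$ and has finitely many weights. Since $\g\otimes I$ acts by zero, $M_K$ is finite-dimensional over $K$.

Over the algebraic closure $\bar K$ its irreducible quotient is a tensor product of evaluation modules (see \cite{CFK}). So the highest weight comes from a $\bar K$-point of $X^{(\l)}$. Let $Z$ be the closure of this point. The functions $\sum_{z\in D_i}f(z)$ generate $\C[X^{(\l)}]$. Hence $A=\C[Z]$ and $M=M(Z)$.

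This proves the first statement. Applying it to successive quotients, and taking unions at limit ordinals, gives the filtration.

Finally let $s=2$, $x_1=t^{-1}$, $x_2=t$, and let $d$ act semisimply. In Section~4 and in the proof above, consider only $d$-eigenvectors and $d$-stable submodules of $V$. The constructions of Section~4 preserve this class. The ideal $\p$ is then graded, and $a_0$ can be chosen homogeneous. So $Z$ is stable under $\C^*$ and $\iota$ is homogeneous. This completes the proof of Theorem A.

\medskip
\noindent{\bf Proof of Theorem B}. Lemma~\ref{top} applies to $M(Z)$. So two nonzero submodules of $\L\otimes M(Z)$ contain vectors $v\otimes a$ and $v'\otimes b$ respectively, with $a,b\in\C[Z]$ nonzero. By (\ref{ideal}) both contain $v''\otimes ab\neq0$ for some $v''$. This proves (1).

For a weight vector $y\neq0$ in $\L\otimes M(Z)$, the number $\k_j(y)$ is the level of $L_j$. It is at most this level because the other factors contribute bounded weights to $\Pi(y)$. It is at least this level because $U(\G)y$ contains some $v\otimes a$.

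Now let $S\subset(\L\otimes M(Z))\oplus(\L'\otimes M(Z'))$ be the graph of an isomorphism between nonzero submodules. Then $\L$ and $\L'$ have the same levels. By symmetry we may assume that $\l=\l'$, or that $(\l-\l',\xi_0)>0$ for some regular dominant $\xi_0$. The graph contains an element $(v\otimes a,z')$ with $0\neq a\in\C[Z]$. Apply Lemma~\ref{extract} to its two components. The first stays nonzero, hence so does the second. Therefore $\L'=\L$ and $\l'=\l$, and $S$ contains $(v'\otimes a,v'\otimes a')$ with $a'\neq0$.

By (\ref{ideal}) for $M(Z)\oplus M(Z')$, the graph contains an element $(v''\otimes ba,v''\otimes ba')$ for each $b\in\C[X^{(\l)}]$. So $b$ vanishes on $Z$ if and only if it vanishes on $Z'$. This proves (2).

Integrable modules form a Grothendieck category, so injective hulls exist. By (1) the hull of an elementary module is indecomposable. An indecomposable injective object is the hull of each of its nonzero submodules. So the bijection in (3) follows from Theorem A and (2). In any injective object take a maximal independent family of submodules which embed into elementary modules. By Theorem A their sum is essential. This completes the proof of Theorem B.

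\section{Dense modules}

We combine infinite tensor products of modules over Weyl algebras (cf. \cite{BBFK}) with Mathieu's twisted localization \cite{M}.

\medskip
\noindent{\bf Proof of Theorem C}. At a nonzero level the Heisenberg subalgebra acts through a Weyl algebra in countably many variables of negative degrees. Group the variables in pairs $u_i,v_i$. The space $F_i=(u_iv_i)^{1/2}\C[u_i^{\pm1},v_i^{\pm1}]$ is an irreducible module over the Weyl algebra of the $i$-th pair. Give $(u_iv_i)^{1/2}$ degree $0$, and choose a Laurent monomial $w_i\neq1$ of degree $0$ in $u_i,v_i$.

For a real sequence $a=(a_i)$, let $S_a$ be the restricted tensor product of the $F_i$ with respect to the vectors $(1+a_iw_i)(u_iv_i)^{1/2}$. It is graded and irreducible. If $a_i=b_i$ for large $i$, then $S_a=S_b$. Conversely, suppose that $S_a\simeq S_b$. For large $i$ the two distinguished vectors of $F_i$ then have the same annihilator. By Schur's lemma they are proportional, so $a_i=b_i$.

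Choose a rational weight $\l$ with $(\l,\a^\vee)\notin\Z$ for all $\a\in\Delta$. Let $\h$ act on $S_a$ by $\l$, and let $\N$ act by zero. Let $I_a$ be the irreducible quotient of the induced module over the affine algebra. The elements $e_{-\a}$, $\a\in\Delta_+$, act injectively on $I_a$. So every weight in $\l-Q_+$ occurs in every degree.

Let $e,h,f$ be the triple of $\theta$, and let $U_f$ be the localization of the enveloping algebra at $f$. Let $V_a$ be the irreducible $U_f$-module $U_f\otimes_UI_a$, twisted by conjugation with $f^z$ for a fixed irrational $z$. It is dense, since $\Z\theta-Q_+=Q$.

The Casimir element $(h+1)^2+4fe$ acts locally finitely on $V_a$, and its eigenvalues are squares of rational numbers. The eigenvalues of $h$ are irrational. So $fe$ is locally finite and invertible, and every submodule of $V_a$ is stable under $f^{-1}$. Thus $V_a$ is irreducible over the affine algebra.

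From $V_a$ one recovers $I_a$ by undoing the twist and taking the socle, and then $S_a$ as the space of $\h$-weight $\l$. So $V_a\simeq V_b$ if and only if $a\,E_1\,b$. The annihilators of the distinguished vectors are given by linear equations whose coefficients are polynomials in the $a_i$. Hence both reductions are Borel. By \cite{KL}, $E_1$ is not Borel reducible to the orbit relation of any Borel action of a Polish group. This completes the proof of Theorem C.

\section{A conjecture}

Twisted algebras, superalgebras and curves of positive genus are not treated here. Genus zero was used through the functions $x_j$ with a single simple pole. Elementary modules make sense on any curve, and we expect the following.

\medskip
\noindent{\bf Conjecture.} Theorems A and B hold for every smooth affine curve $X$.

\end{document}
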